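\documentclass[10pt,a4paper,oneside]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\F{\mathbb{F}}
\def\C{\mathrm{C}}
\def\K{\mathcal{K}}
\def\S{\mathcal{S}}
\def\B{\mathcal{B}}
\DeclareMathOperator{\PG}{PG}
\newcommand{\cw}{{\bf c}}
\newcommand{\vw}{{\bf v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the De Boeck--Van de Voorde theorem on the dual code of projective planes of order $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\geq 7$ be prime. De Boeck and Van de Voorde showed that, in the dual code of a projective plane of order $p^2$, a non-zero code word of weight at most $2p^2-2p+4$ arises from two embedded projective planes or two embedded antipodal planes of order $p-1$. Their proof is a long case analysis, with separate arguments for $p=7$ and $p=11$.

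We give a short, self-contained proof that treats all $p\geq 7$ at once. A telescoping count shows that such a code word uses either two non-zero symbols or all of them, and a sum of squares taken over the lines of the plane rules out the second possibility.
\end{abstract}

\noindent
{\bf Keywords: projective plane, antipodal plane, dual code, minimum weight}\\
{\bf MSC2020: 51E22, 51A45, 94B05}

\section{Introduction}

Let $\Pi$ be a projective plane of order $q=p^h$, with $p$ prime. We view a vector over $\F_p$ indexed by the points of $\Pi$ as a function on these points. The incidence vectors of the lines span the \emph{code} $\C(\Pi)$. Its \emph{dual code} $\C(\Pi)^\bot$ consists of the vectors $\cw$ such that
\[
\sum_{P\in\ell}\cw(P)=0\quad\text{for every line $\ell$ of $\Pi$.}
\]
The \emph{support} of a code word $\cw$ is the set of points where it is non-zero, and its \emph{weight} $w(\cw)$ is the number of these points. We write $d^\perp$ for the smallest weight of a non-zero code word of $\C(\Pi)^\bot$.

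For the Desarguesian plane $\PG(2,q)$, it is known that $d^\perp=2p$ if $q=p$, and that $d^\perp=q+2$ if $q$ is even (see \cite[Chapter 6]{AK}). Planes of order $9$, $25$ and $49$ were studied in \cite{p3}, \cite{p5} and \cite{p7}, and a recent overview can be found in \cite{cylinders}. The following bound holds in every plane.

\begin{result}[Bagchi and Inamdar \cite{bagchi}]\label{bag}
If $\Pi$ has order $q=p^h$, then $d^\perp\geq 2\left(q+1-\frac{q}{p}\right)$.
\end{result}

Bagchi and Inamdar also described the code words attaining this bound. Adriaensen \cite[Result 3.2]{note} gave a short proof of the bound, without the description, by adding up the symbols of $\cw$ and of $-\cw$ as integers. He reports that Blokhuis had found the same proof.

For $q=p^2$, the bound reads $d^\perp\geq 2p^2-2p+2$. De Boeck and Van de Voorde \cite{DV} went two steps beyond it. We state their main theorem in a form that covers all code words of small weight; antipodal planes are defined in Section \ref{sec:antipodal}.

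\begin{mtheorem}[De Boeck and Van de Voorde \cite{DV}]
Let $p\geq 7$ be prime and let $\Pi$ be any projective plane of order $p^2$. Every non-zero $\cw\in\C(\Pi)^\bot$ with $w(\cw)\leq 2p^2-2p+4$ equals $\lambda(\vw_1-\vw_2)$, where $\lambda\in\F_p^*$ and $\vw_1,\vw_2$ are the incidence vectors of two disjoint point sets, and either
\begin{itemize}
\item $w(\cw)=2p^2-2p+2$ and both sets are projective planes of order $p-1$ embedded in $\Pi$, or
\item $w(\cw)=2p^2-2p+4$ and both sets are antipodal planes of order $p-1$ embedded in $\Pi$.
\end{itemize}
In particular, $d^\perp\in\{2p^2-2p+2,\,2p^2-2p+4\}$ or $d^\perp\geq 2p^2-2p+5$. Moreover, if $\Pi$ has a Baer subplane, then $d^\perp\leq 2p^2-p$.
\end{mtheorem}

Combined with a separate result of \cite{DV} on embeddings (Result \ref{noembedding} below), this has the following consequence.

\begin{corollary}[{\cite[Corollary 1.5]{DV}}]\label{cor:main}
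For $\Pi=\PG(2,p^2)$, with $p\geq 7$ prime, we have $2p^2-2p+5\leq d^\perp\leq 2p^2-p$.
\end{corollary}

The difficulty in the Main Theorem is to exclude code words with more than two non-zero symbols. The only earlier proof that we know is the original one \cite[Subsections 3.3--3.6]{DV}. It first excludes code words using all symbols, going through the possible symbol distributions by hand for $p=7$ and $p=11$. It then shows that a graph on the symbols is connected, and ends with a further case analysis on the number of $2$-secants through a point.

In this paper, we replace these arguments by two inequalities, each checked on a single line and then summed. The first (Lemma \ref{telescope}) forces a code word with more than two non-zero symbols to use all of them. The second (Lemma \ref{squares}) shows that it cannot. Our proof of the Main Theorem quotes no earlier result, not even Result \ref{bag}. Its starting point is not new: the two counts in Subsection \ref{sec:prelim} and the approach to two symbols in Subsection \ref{sec:two} come from \cite{DV}, and we include their short proofs.

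\section{Antipodal planes}\label{sec:antipodal}

\begin{definition}[see \cite{DV}]
An \emph{antipodal plane} of order $s\geq 2$ is an incidence structure with $s^2+s+2$ points and equally many lines, in which each line has $s+1$ points, each point is on $s+1$ lines, and no two points are on more than one common line.
\end{definition}

An incidence structure is \emph{embedded} in $\Pi$ if its points and lines are identified with distinct points and lines of $\Pi$, in a way that preserves incidence and non-incidence. The next result is used only for Corollary \ref{cor:main}.

\begin{result}[{\cite[Theorem 2.12]{DV}}]\label{noembedding}
No plane $\PG(2,q)$ contains an embedded antipodal plane of order at least $4$.
\end{result}

\section{Code words in \texorpdfstring{$\C(\Pi)^\bot$}{the dual code}}

From now on, $p\geq7$ is prime and $\Pi$ has order $p^2$. The upper bound in the Main Theorem comes from a well-known construction.

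\begin{example}\label{baer}
Let $\B$ be a Baer subplane of $\Pi$, and let $\ell$ be a line containing $p+1$ points of $\B$. Each line of $\Pi$ meets both $\B$ and $\ell$ in $1 \pmod p$ points. So the difference of their incidence vectors lies in $\C(\Pi)^\bot$. Its weight is $|\B\setminus\ell|+|\ell\setminus\B|=p^2+(p^2-p)=2p^2-p$.
\end{example}

\begin{notation}
We fix a non-zero code word $\cw\in\C(\Pi)^\bot$ with support $\S$ and weight
\[
w=2p^2-2p+2+\epsilon,\qquad \epsilon\leq 2.
\]
A \emph{$k$-secant} is a line containing exactly $k$ points of $\S$. As in \cite{DV}, we call $\cw(P)$ the \emph{colour} of the point $P\in\S$, and we identify colours with integers in $\{1,\ldots,p-1\}$. For $a\in\F_p^*$, let $K_a$ be the set of points of colour $a$, and put
\[
n_a=|K_a|,\qquad s_a=n_a+n_{-a},\qquad \K=\{a\in\F_p^*\mid n_a>0\}.
\]
Subscripts are read modulo $p$, and $\sum_a$ denotes a sum over $\F_p^*$. Whatever we prove for $\cw$ also holds for its non-zero scalar multiples.
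\end{notation}

\subsection{Preliminaries}\label{sec:prelim}

\begin{lemma}[{cf.\ \cite[Lemmas 3.3 and 3.14]{DV}}]\label{twosecants}
If $a\in\K$, then $n_{-a}\geq 2p-1$. If equality holds, then every line through a point of $K_a$ is a $2$-secant or a $3$-secant. In particular, $\K=-\K$, and $n_a\geq 2p-1$ for all $a\in\K$.
\end{lemma}

\begin{proof}
Let $P\in K_a$ lie on $x$ $2$-secants. The colours on a line add up to $0$ in $\F_p$, so there are no $1$-secants, and each $2$-secant through $P$ contains a point of $K_{-a}$. Counting $\S$ along the lines through $P$ gives $w\geq 1+x+2(p^2+1-x)$. Hence
\[
n_{-a}\geq x\geq 2p^2+3-w\geq 2p-1.
\]
If $n_{-a}=2p-1$, then the count is exact, so the remaining lines through $P$ are $3$-secants.
\end{proof}

Let $\mu(\cw)$ be the sum, in $\mathbb{Z}$, of the colours of all points of $\S$. If a line $\ell$ meets $\S$, then the integer sum of the colours on $\ell$ equals $(k+1)p$ for some integer $k\geq 0$. We call $k$ the \emph{excess} of $\ell$ with respect to $\cw$. We also put
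\[
e(\cw)=\frac{\mu(\cw)}{p}-(p^2-p+1).
\]

\begin{lemma}[{cf.\ \cite[Lemma 3.5]{DV} and \cite[Result 3.2]{note}}]\label{excess}
Suppose that $1\in\K$. For every $P\in K_1$, the excesses of the lines through $P$ add up to $e(\cw)$. Moreover, $e(\cw)$ and $e(-\cw)$ are non-negative integers with sum $\epsilon$.
\end{lemma}

\begin{proof}
Let $E$ be the sum of these excesses. Adding the colours on all $p^2+1$ lines through $P$ gives $p(p^2+1+E)=\mu(\cw)+p^2$, so $E=e(\cw)$. By Lemma \ref{twosecants}, the code word $-\cw$ also uses the colour $1$, so the same argument applies to it. Finally, each point of $\S$ contributes $p$ to $\mu(\cw)+\mu(-\cw)$. So $e(\cw)+e(-\cw)=w-2(p^2-p+1)=\epsilon$.
\end{proof}

We can always scale $\cw$ so that $1\in\K$. Hence $\epsilon\in\{0,1,2\}$. Since $p$ divides $\mu(\cw)$, we also have
\begin{align}\label{total}
\sum_a a\,n_a\equiv 0\pmod p.
\end{align}

\subsection{Code words with two colours}\label{sec:two}

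The following is a shortened version of the argument in \cite[Subsection 3.2]{DV}.

\begin{theorem}\label{two}
Suppose that $\K=\{1,p-1\}$. Then either $\epsilon=0$ and $K_1,K_{-1}$ are embedded projective planes of order $p-1$, or $\epsilon=2$ and $K_1,K_{-1}$ are embedded antipodal planes of order $p-1$.
\end{theorem}

\begin{proof}
We have
\[
p\bigl(e(\cw)-e(-\cw)\bigr)=\mu(\cw)-\mu(-\cw)=(p-2)(n_{-1}-n_1).
\]
So $p-2$ divides $e(\cw)-e(-\cw)$, which has absolute value at most $2$ by Lemma \ref{excess}. Hence $e(\cw)$ and $e(-\cw)$ have a common value $e\in\{0,1\}$, with $\epsilon=2e$ and $n_1=n_{-1}=p^2-p+1+e$. By symmetry, it suffices to consider $K_1$.

Call a line a \emph{block} if it contains exactly $p$ points of $K_1$ and no point of $K_{-1}$. A line of excess $0$ through two points of $K_1$ is a block. So if $e=0$, then Lemma \ref{excess} shows that any two points of $K_1$ lie on a block. The blocks then form a $2$-$(p^2-p+1,p,1)$ design on $K_1$, that is, a projective plane of order $p-1$.

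Now let $e=1$ and $P\in K_1$. One line $\ell$ through $P$ has excess $1$ and all others have excess $0$. The pair $(|\ell\cap K_1|,|\ell\cap K_{-1}|)$ is $(2p,0)$, $(p+1,1)$ or $(2,2)$.

In the first case, a point of $K_1\setminus\ell$ is joined to $\ell\cap K_1$ by $2p$ lines, at least $2p-1$ of which are blocks. This gives $n_1>(2p-1)(p-1)>p^2-p+2$, which is false. In the second case, $\ell$ has excess $p-1>e(-\cw)$ with respect to $-\cw$ and contains a point of $K_{-1}$, contradicting Lemma \ref{excess} for $-\cw$.

So $\ell$ contains exactly two points of $K_1$, and the other $p^2-p$ points of $K_1$ lie on $p$ blocks through $P$. Thus every point of $K_1$ is on $p$ blocks and every block has $p$ points of $K_1$. The number of blocks therefore equals $n_1=(p-1)^2+(p-1)+2$, and we have an antipodal plane of order $p-1$.
\end{proof}

\subsection{Code words with more than two colours}

On a line of excess $0$, a point of large colour has to be accompanied by points of small colour. We count this for $\cw$ and $-\cw$ together, so that almost all terms cancel.

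\begin{lemma}\label{telescope}
Suppose that $1\in\K$, and let $2\leq j\leq\frac{p-1}{2}$. Put $t=1$ if $j-1\in\K$, and $t=2$ otherwise. Then $t\,s_j\leq s_1+10$.
\end{lemma}

\begin{proof}
Fix $P\in K_1$, and give each point $Q\in\S\setminus\{P\}$ the \emph{score}
\[
\begin{cases}
-1&\text{if } 1\leq\cw(Q)\leq j-1,\\
t&\text{if } \cw(Q)=p-j,\\
1&\text{if } p-j<\cw(Q)\leq p-2,\\
0&\text{otherwise.}
\end{cases}
\]
We claim that the total score on a line of excess $k$ through $P$ is at most $6k$. A point with positive score has colour larger than $p/2$, so the line has at most $2k+1$ such points. If $k\geq1$, the total is therefore at most $2(2k+1)\leq 6k$.

If $k=0$, we may assume that the line has exactly one point $Q$ with positive score, say of colour $p-i$ with $2\leq i\leq j$. The colours of the points other than $P$ and $Q$ add up to the integer $i-1$. So there is at least one such point, and each of them has score $-1$. If $Q$ has score $2$, then $i-1=j-1\notin\K$, so there are at least two of them. This proves the claim.

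Summing over the lines through $P$ and using Lemma \ref{excess}, we obtain
\[
t\,n_{-j}+\sum_{i=2}^{j-1}n_{-i}-\Bigl(\sum_{i=1}^{j-1}n_i-1\Bigr)\leq 6e(\cw).
\]
Since $\K=-\K$, the corresponding inequality for $-\cw$ holds with the same $t$. When we add the two, the terms $s_2,\ldots,s_{j-1}$ cancel, and we are left with $t\,s_j-s_1+2\leq 6\epsilon\leq 12$.
\end{proof}

\begin{theorem}\label{dichotomy}
If $|\K|>2$, then $\K=\F_p^*$.
\end{theorem}

\begin{proof}
Let $a,b\in\K$, and write $b=\pm ja$ with $1\leq j\leq\frac{p-1}{2}$. Then
\begin{align}\label{balanced}
s_b\leq s_a+10,
\end{align}
trivially if $j=1$, and by Lemma \ref{telescope} applied to $a^{-1}\cw$ otherwise.

Scale $\cw$ so that $1\in\K$. Suppose that $j\in\K$ and $j-1\notin\K$ for some $j$ with $2\leq j\leq\frac{p-1}{2}$. Lemma \ref{telescope} and Equation \eqref{balanced} give $2s_j\leq s_1+10\leq s_j+20$. This is impossible, because $s_j\geq 4p-2\geq26$ by Lemma \ref{twosecants}. Hence $\K=\{\pm1,\ldots,\pm r\}$, where $r=|\K|/2\geq2$.

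In particular, $2\in\K$. For any $a\in\K$, the same reasoning applies to $a^{-1}\cw$ and shows that $2a\in\K$. If $r<\frac{p-1}{2}$, then neither $r+1$ nor $r+2$ is in $\K$, although one of them equals $2a$ with $1\leq a\leq r$. So $r=\frac{p-1}{2}$.
\end{proof}

\subsection{Code words with all colours}

We first improve the bound of Lemma \ref{twosecants} by one. The idea of comparing colour classes along $3$-secants is taken from \cite[Subsection 3.4]{DV}.

\begin{lemma}\label{twop}
If $\K=\F_p^*$, then $n_a\geq 2p$ for all $a\in\F_p^*$.
\end{lemma}

\begin{proof}
By Lemma \ref{twosecants}, we have to show that $U=\{u\mid n_u=2p-1\}$ is empty. Suppose that $-1\in U$, so that the points of $K_1$ lie only on $2$-secants and $3$-secants. If $R$ has colour $b\neq-1$, then each line joining $R$ to a point of $K_1\setminus\{R\}$ is a $3$-secant with colours $b$, $1$ and $-1-b$. We use this in three ways.
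\begin{itemize}
\item For $b=1$, the lines through $R$ match $K_1\setminus\{R\}$ with $K_{-2}$. So $n_{-2}=n_1-1$.
\item For $b=-2$, they split $K_1$ into pairs. So $n_1$ is even.
\item For $b=-1-a$ with $a\notin\{0,1,-1,-2\}$, they map $K_1$ injectively into $K_a$. So $n_a\geq n_1$.
\end{itemize}
It follows that $w\geq(2p-1)+(n_1-1)+(p-3)n_1$. If $n_1\geq2p+2$, this gives $w\geq 2p^2-6>2p^2-2p+4$, which is false. As $n_1$ is even and at least $2p-1$, we get $n_1=2p$, and hence $U=\{-1,-2\}$.

By scaling, $U=\{u,2u\}$ for every $u\in U$. Applying this to $u$ and to $2u$ gives $\{u,2u\}=\{2u,4u\}$, so $3u=0$, a contradiction.
\end{proof}

The next inequality is designed to be exact on $3$-secants.

\begin{lemma}\label{squares}
For a line $\ell$, put $m=|\ell\cap\S|$, $m_a=|\ell\cap K_a|$ and $V=\sum_a(m_a-m_{-2a})^2$. Then
\[
V+m(m-5)\geq\begin{cases}-2&\text{if } m=2,\\ 0&\text{otherwise.}\end{cases}
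\]
\end{lemma}

\begin{proof}
This is clear if $m=0$ or $m\geq5$, and $m=1$ does not occur. Note that
\[
V=2\sum_a m_a^2-2\sum_a m_am_{-2a}.
\]

Let $m=3$. If the three colours on $\ell$ are distinct, then no two of them are of the form $a,-2a$, since the third would be $a$. So $V=6$. Otherwise the colours are $a,a,-2a$, and $V=10-4=6$.

Let $m\in\{2,4\}$. We need $V\geq4$, and $V$ is even. If $V=0$, then the set of colours on $\ell$ is closed under multiplication by $-2$. But $a,-2a,4a,-8a,16a$ are distinct for $a\neq 0$, because $p$ divides none of $3,9,15$. This contradicts $m\leq4$. If $V=2$, then the integers $d_a=m_a-m_{-2a}$, which add up to $0$, all vanish except for one $d_b=1$ and one $d_{b'}=-1$. In $\F_p$, we then have
\[
b-b'=\sum_a a\,d_a=\Bigl(1+\frac12\Bigr)\sum_a a\,m_a=0,
\]
since the colours on $\ell$ add up to $0$. This contradicts $b\neq b'$.
\end{proof}

\begin{theorem}\label{notall}
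The code word $\cw$ does not use all colours, that is, $\K\neq\F_p^*$.
\end{theorem}

\begin{proof}
We sum the inequality of Lemma \ref{squares} over all lines. Each point lies on $p^2+1$ lines and two points lie on exactly one, so every real function $g$ on the points satisfies the standard identity
\[
\sum_\ell\Bigl(\sum_{P\in\ell}g(P)\Bigr)^2=\Bigl(\sum_Pg(P)\Bigr)^2+p^2\sum_Pg(P)^2.
\]
Put $D=\sum_a(n_a-n_{-2a})^2$. We apply the identity to the difference of the characteristic functions of $K_a$ and $K_{-2a}$, for each $a$, and to the characteristic function of $\S$. Together with a count of incidences, this gives
\[
\sum_\ell V=D+2p^2w,\qquad \sum_\ell m^2=w^2+p^2w,\qquad \sum_\ell m=(p^2+1)w.
\]
A $2$-secant joins two points of opposite colours, so there are at most $\frac12\sum_an_an_{-a}$ of them. Lemma \ref{squares} therefore yields
\begin{align}\label{global}
D+\sum_an_an_{-a}\geq w(2p^2+5-w)\geq(2p+1)w.
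\end{align}

Now suppose that $\K=\F_p^*$. By Lemma \ref{twop}, we can write $n_a=2p+\delta_a$ with integers $\delta_a\geq0$. Their sum is $\Delta=w-2p(p-1)=2+\epsilon\in\{2,3,4\}$. Since $\sum_an_an_{-a}=2pw+2p\Delta+\sum_a\delta_a\delta_{-a}$, Equation \eqref{global} gives
\begin{align}\label{lower}
D+\sum_a\delta_a\delta_{-a}\geq w-2p\Delta=2p(p-1)-(2p-1)\Delta\geq2p^2-10p+4\geq32,
\end{align}
where the last step uses $p\geq7$.

On the other hand, Equation \eqref{total} implies that $\sum_aa\,\delta_a\equiv0\pmod p$. As $0<\Delta<p$, at least two of the $\delta_a$ are non-zero. Also $D=\sum_a(\delta_a-\delta_{-2a})^2\leq2\sum_a\delta_a^2$. Summing over ordered pairs $(a,b)$, we find
\[
D+\sum_a\delta_a\delta_{-a}\leq2\sum_a\delta_a^2+\sum_{a\neq b}\delta_a\delta_b=2\Delta^2-\sum_{a\neq b}\delta_a\delta_b<32,
\]
which contradicts Equation \eqref{lower}.
\end{proof}

\subsection{The proof of the Main Theorem}

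Let $\cw\in\C(\Pi)^\bot$ be non-zero, of weight at most $2p^2-2p+4$. By Theorems \ref{dichotomy} and \ref{notall}, it has at most two colours, so $\K=\{\lambda,-\lambda\}$ for some $\lambda\in\F_p^*$ by Lemma \ref{twosecants}. Theorem \ref{two}, applied to $\lambda^{-1}\cw$, shows that $\cw$ has one of the two stated forms. The upper bound on $d^\perp$ is Example \ref{baer}. This proves the Main Theorem. \qed

\medskip

Corollary \ref{cor:main} follows as in \cite{DV}: the plane $\PG(2,p^2)$ has a Baer subplane, all its proper subplanes have order $p$, and by Result \ref{noembedding} it has no embedded antipodal plane of order $p-1$.

\end{document}
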